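\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\torus}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\norm}[1]{\left\| #1 \right\|_2}
\newcommand{\supnorm}[1]{\left\| #1 \right\|_\infty}
\newcommand{\tnorm}[1]{\left\| #1 \right\|_{\infty,\tau}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Supremum norms in phase space]{Supremum norms in phase space
for Hecke eigenfunctions of quantized cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A state of the quantized cat map can be tested against Gaussian wave
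packets of any shape. The narrowest packets give its point values,
which for Hecke eigenfunctions are known to be bounded when the
inverse Planck's constant $N$ is prime. Packets of a fixed shape give
the associated theta function on the torus, and for its supremum norm
the pointwise bound only yields $N^{1/4}$. We prove the bound
$N^{7/32+\epsilon}$ for every integer $N$, and $N^{1/6+\epsilon}$ when
all prime factors of $N$ are small. For prime $N$ we also obtain a
power saving that is uniform in the map and in the shape of the packet.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a classically chaotic quantum system is how
sharply its eigenfunctions can peak. We consider this question for the
quantization, due to Hannay and Berry \cite{BH}, of a hyperbolic matrix
$A \in SL_2(\Z)$ acting on the torus $\R^2/\Z^2$. Here Planck's
constant is $1/N$ for an integer $N \geq 1$, and the quantized map acts
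on $H_N = L^2(\Z/N\Z)$. Kurlberg and Rudnick \cite{cat1} found a
commutative group of symmetries of the quantized map, whose joint
eigenfunctions are called {\em Hecke eigenfunctions}. (Definitions are
given in section~\ref{sec:background}.)

Let $\phi$ be a Hecke eigenfunction with $\norm{\phi}=1$. Kurlberg
\cite{kurlberg} proved that
\begin{equation}
\label{eq:kurlberg}
\supnorm{\phi} \leq 2/\sqrt{1+1/N}
\end{equation}
if $N$ is an odd inert prime. Gurevich and Hadani \cite{GHsup} obtained
uniform boundedness independently, and split primes had been treated in
\cite{catsup}. It follows that $\supnorm{\phi} \ll_\epsilon N^\epsilon$
for square free $N$. For square $N$, Olofsson \cite{olofsson} found
Hecke eigenfunctions with $\supnorm{\phi} \gg N^{1/4}$.

These results concern concentration in position. To measure
concentration in phase space, one pairs $\phi$ with Gaussian wave
packets. For $\tau$ in the upper half plane and $z=(u,v) \in \R^2$, put
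$$
\Theta_\phi(z) := \left(\frac{2 \im \tau}{N}\right)^{1/4}
\sum_{x \in \Z} \phi(x)\, e^{\pi i \tau (x-Nu)^2/N + 2\pi i v x},
\qquad
\tnorm{\phi} := \max_z |\Theta_\phi(z)|.
$$
Then $|\Theta_\phi|^2$ is a probability density on $\R^2/\Z^2$, known
as the Husimi density. Equivalently, $|\Theta_\phi|$ is the pointwise
norm of the theta function that represents $\phi$ in the holomorphic
quantization of the cat map \cite{Zelditch97,NV}. The ordinary supremum
norm is the extreme member of this family of norms: for $\tau = iN$,
taking Fourier coefficients in $v$ shows that
$\tnorm{\phi} \asymp \supnorm{\phi}$.

For fixed $\tau$ the trivial bound is $\tnorm{\phi} \ll N^{1/2}$. The
triangle inequality gives $\tnorm{\phi} \ll N^{1/4} \supnorm{\phi}$, so
(\ref{eq:kurlberg}) yields $\tnorm{\phi} \ll N^{1/4}$. As far as we
know, no better bound has appeared. To lower the exponent one must find
cancellation among about $\sqrt N$ consecutive values of $\phi$, which
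is the length at which completing the sum stops being useful. For
general $N$, Olofsson's examples show that pointwise bounds cannot even
improve on the trivial bound in this way. Our main result goes below
$N^{1/4}$, with no hypothesis on $N$.

\begin{thm}
\label{thm:main}
Fix $A$ and $\tau$. For every integer $N \geq 1$ and every Hecke
eigenfunction $\phi \in H_N$ with $\norm{\phi}=1$,
$$
\tnorm{\phi} \ll_{A,\tau,\epsilon} N^{7/32+\epsilon}
$$
for all $\epsilon>0$.
\end{thm}

The constant in (\ref{eq:kurlberg}) does not depend on $A$. For prime
$N$ we can keep this feature and also let $\tau$ vary, at the price of
a smaller saving. Let
$\hgt(\tau) := \max_{\gamma \in SL_2(\Z)} \im \gamma\tau$.

\begin{thm}
\label{thm:uniform}
Let $N$ be an odd prime not dividing $(\tr A)^2-4$, and let
$\phi \in H_N$ be an $L^2$-normalized Hecke eigenfunction that spans
its Hecke eigenspace. If $\hgt(\tau) \leq N$, then
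$$
\tnorm{\phi} \ll_\epsilon
\min\left( (N/\hgt(\tau))^{1/4},\ N^{1/4-1/80+\epsilon} \right),
$$
where the implied constant depends only on $\epsilon$.
\end{thm}

{\em Remark:} For inert $N$ all Hecke eigenspaces are one dimensional
\cite{kurlberg}, so the case $\tau=iN$ is (\ref{eq:kurlberg}) with an
unspecified absolute constant. For split $N$ a single two dimensional
eigenspace is excluded. This is necessary, since that space contains a
delta function when $A$ is upper triangular modulo $N$.

If $N$ factors well, the exponent can be lowered further.

\begin{thm}
\label{thm:smooth}
If $N \geq 2$ has largest prime factor $P$, and $\phi \in H_N$ is an
$L^2$-normalized Hecke eigenfunction, then
$$
\tnorm{\phi} \ll_{A,\tau,\epsilon} (PN)^{1/6+\epsilon}.
$$
\end{thm}

In particular the exponent is $1/6$ along the powers of a fixed prime,
although $\supnorm{\phi}$ can then be as large as $N^{1/4}$.

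\subsection{Comparison with other subconvexity problems}

For random states the maximum of the Husimi density is of order
$\log N$ (see \cite{NV}). It is therefore natural to expect that
$\tnorm{\phi} \ll N^\epsilon$, in analogy with the conjecture of
Iwaniec and Sarnak \cite{IS} for arithmetic surfaces. We do not prove
this. In the setting of Theorem~\ref{thm:uniform} it would imply the
Lindel\"of hypothesis for Dirichlet $L$-functions of prime conductor,
in the conductor aspect. Indeed, Dirichlet characters are Hecke
eigenfunctions when $A$ is diagonal modulo $N$, and the exponent $1/4$
then corresponds to the convexity bound for $L(1/2,\chi)$. From this
point of view, Theorem~\ref{thm:smooth} is an analogue of Heath-Brown's
bound for moduli that factor well \cite{HB}.

As in \cite{IS}, the proof starts from positivity. The Fourier
coefficients of $|\Theta_\phi|^2$ are essentially $N^{-1/2}F(Q(n))$ for
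$|n| \ll \sqrt N$, where $Q$ is a quadratic form preserved by $A$ and
$F$ is an exponential sum. Since $|\Theta_\phi|^2 \geq 0$, we may
restrict $n$ to any sublattice at the cost of its index. We average
over sublattices on which $Q$ is a multiple of itself, and this turns
the sum into a bilinear form. The dependence on $z$ is then removed by
taking a fourth moment.

The other ingredients have precedents. The operators $R(s)$ below are a
form of the center representation of \cite{RO}. The sums $F$ occur in
the study of matrix elements in \cite{KRmatrix,GHrate}, and for prime
powers in \cite{kelmer}. For bilinear forms and sums of products of
trace functions we follow the approach of
\cite{FKMprimes,FKMproducts}; see also \cite{FKMS}.

\section{Background}
\label{sec:background}

\subsection{Notation}
We write $e(x)=e^{2\pi i x}$, and $(a,b)$ for the greatest common
divisor of two integers. Division in a residue ring means
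multiplication by the inverse. Elements of $\Z^2$ are row vectors, and
$\omega(m,n) := m_1n_2-m_2n_1$. The value of $\epsilon>0$ may change
from line to line. Implied constants may depend on $A$, $\tau$ and
$\epsilon$, except in sections~\ref{sec:products} and
\ref{sec:uniform}, where they depend at most on $\epsilon$.

We use the Riemann hypothesis over finite fields \cite{deligne} in the
following form. Suppose that a lisse sheaf on an open subset of the
affine line over $\fp$ is pure of weight zero, and that its geometric
monodromy group has no nonzero invariants. Then the sum of its trace
function is $O(\sqrt p)$, with a constant depending only on the rank,
the number of missing points and the Swan conductors. In rank one this
is Weil's bound.

\subsection{Classical dynamics}
Put
$$
Y := 4(A-A^{-1}), \qquad \Delta := 16((\tr A)^2-4), \qquad
Q(n) := \omega(n,nY)/4 .
$$
Then $Y \in 4\Z[A]$ has trace zero, $Y^2=\Delta I$, and $\Delta$ is a
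positive nonsquare. The quadratic form $Q$ is integral and satisfies
$$
Q(m+n)-Q(m)-Q(n) = \omega(m,nY)/2, \qquad Q(n\beta) = \det(\beta) Q(n)
$$
for $\beta = xI+yY$. It vanishes on $\Z^2$ only at $0$. By the divisor
bound in a real quadratic field, each of the forms $Q$ and
$x^2-\Delta y^2$ takes a given value at $O(N^\epsilon)$ integer vectors
of length at most $N^{2}$.

\subsection{The Hilbert space of states}
We give $H_N = L^2(\Z/N\Z)$ the inner product
$\langle f,g\rangle = N^{-1}\sum_{x \bmod N} f(x)\overline{g(x)}$. For
$n \in \Z^2$ let
$$
(T(n)f)(x) := e\left(\frac{n_2(2x+n_1)}{2N}\right) f(x+n_1),
\qquad (\Pi f)(x) := f(-x).
$$
The unitary operators $T(n)$ depend only on $n$ modulo $2N$ and act
irreducibly. They satisfy
$$
T(m)T(n) = e\left(\frac{\omega(m,n)}{2N}\right)T(m+n), \qquad
\Pi T(n) = T(-n)\Pi ,
$$
and $\tr T(n)=0$ unless $N \mid n$. Put $\eta(n) := \tr(T(n)\Pi)$. For
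$N$ odd, $\eta(n)=(-1)^{n_1n_2}$. For $N$ even, $\eta(n)=2$ if
$n \in 2\Z^2$, and $\eta(n)=0$ otherwise. In both cases $\eta$ has
period $2$ and $\sum_{n \bmod 2}\eta(n)=2$.

\subsection{Hecke operators and eigenfunctions}
\label{sec:hecke}
Let $\torus$ be the commutative group of those $B \in SL_2(\Z/2N\Z)$
that are reductions of elements of $I+4\Z[A]$. By \cite{cat1} there is
a unitary representation $U_N$ of $\torus$ on $H_N$ such that
$$
T(n)U_N(B) = U_N(B)T(nB).
$$
By irreducibility, every operator satisfying this relation is a scalar
multiple of $U_N(B)$. The $U_N(B)$ are the Hecke operators. For $N$ as
in Theorem~\ref{thm:uniform}, $\torus$ is isomorphic to the centralizer
of $A$ modulo $N$, which is the group used in \cite{kurlberg}. The
parity condition needed to quantize $A$ itself plays no role below.

From now on $\phi$ is a normalized joint eigenfunction of the Hecke
operators. Let $V(B)$ be $U_N(B)$ divided by its eigenvalue on $\phi$,
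so that $V$ is a unitary representation of $\torus$ fixing $\phi$.

We need a formula for Hecke operators that is valid for all $N$. Call
$s \in \Z/N\Z$ {\em admissible} if $1-\Delta s^2$ is a unit. For such
$s$ put
$$
B_s := \frac{I+sY}{I-sY} \in \torus, \qquad
R(s) := \frac{1}{2N}\sum_{m \bmod 2N}
e\left(\frac{sQ(m)}{N}\right)T(m)\Pi .
$$
Since $4 \mid Y$, the matrix $B_s$ is even defined modulo $4N$.

\begin{lem}
\label{lem:R}
The operator $R(s)$ is unitary and is a scalar multiple of $U_N(B_s)$.
If $s,t$ are admissible and $1+\Delta st$ is a unit, then
$$
R(s)R(t) = R\left(\frac{s+t}{1+\Delta st}\right).
$$
\end{lem}

\begin{proof}
Let $n' \equiv nB_s \bmod 4N$ and $c=n+n'$. Then
$n'-n \equiv scY \bmod 4N$, and hence
$2\omega(n,n') = \omega(c,n'-n) \equiv 4sQ(c) \bmod 4N$. We have
$$
T(n)\,T(m-c)\Pi\, T(-n') =
e\left(\frac{\omega(m,n'-n)-\omega(n,n')}{2N}\right)T(m)\Pi
$$
and $2sQ(m-c) = 2sQ(m)-s\omega(m,cY)+2sQ(c)$. Summing over $m$ gives
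$T(n)R(s)T(-n')=R(s)$, so $R(s)$ is a multiple of $U_N(B_s)$.

Summing first over $m_2$ shows that $R(0)=I$. Only the terms with
$N \mid m$ contribute to $\tr(R(s)\Pi)$. This trace is therefore
independent of $s$, and equals $\tr \Pi \neq 0$. Since
$B_sB_t=B_{(s+t)/(1+\Delta st)}$, the product formula will follow if we
show that $\tr(R(s)R(t)\Pi) = \tr\Pi$. Now
$$
\tr(R(s)R(t)\Pi) = \frac{1}{4N^2}\sum_{m,n \bmod 2N}\eta(m-n)\,
e\left(\frac{\Phi(m,n)}{2N}\right),
$$
where $\Phi = 2sQ(m)+2tQ(n)-\omega(m,n)$. This quadratic form in four
variables has Hessian determinant $(1+\Delta st)^2$. For odd $p \mid N$
it is thus unimodular of square determinant, and hence equivalent over
$\Z_p$ to $-\omega(m,n)$. Moreover $\Phi \equiv -\omega \bmod 2$ and
$\omega$ has unimodular Hessian. By Hensel's lemma the two forms are
equivalent over $\Z_2$, by a substitution congruent to the identity
modulo $2$. As $\eta$ has period $2$, the sum is the same as for
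$s=t=0$, as required.

Finally, $T(m)\Pi$ is self adjoint, so $R(s)^*=R(-s)=R(s)^{-1}$.
\end{proof}

Define $K(s)$ by $R(s)\phi=K(s)\phi$, so that
$V(B_s)=\overline{K(s)}R(s)$ and $K(-s)=\overline{K(s)}$. Put $K(s)=0$
if $s$ is not admissible. For $p^k \,\|\, N$, let $s_p$ be congruent to
$s$ modulo $p^k$ and to $0$ modulo $N/p^k$, and put $K_p(s):=K(s_p)$.
For $p \nmid N$ put $K_p=1$. By the lemma, $K=\prod_p K_p$, and
\begin{equation}
\label{eq:grouplaw}
K_p(s)K_p(t) = K_p\left(\frac{s+t}{1+\Delta st}\right)
\end{equation}
whenever $1-\Delta s^2$, $1-\Delta t^2$ and $1+\Delta st$ are prime to
$p$.

Suppose that $p^k \,\|\, N$ and $p \nmid \Delta$. Let $\torus_p$ be the
group of $B \in \torus$ with $B \equiv I \bmod 2N/p^k$. It is the group
of elements of determinant one in $(\Z/p^k\Z)[Y]$. The map
$s_p \mapsto B_{s_p}$ is a bijection from the admissible $s_p$ to the
$B \in \torus_p$ with $B \not\equiv -I \bmod p$, its inverse being
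given by $sY=(B-I)/(B+I)$.

\begin{lem}
\label{lem:character}
Let $p \geq 7$ divide $N$ but not $\Delta$, and suppose that $K_p(s)=1$
whenever $p \mid s$. Then $K_p(s)=\nu(B_s \bmod p)$ for admissible $s$,
where $\nu$ is a character of the group of elements of determinant one
in $\fp[Y]$.
\end{lem}

\begin{proof}
The group is cyclic of order $2h=p\pm1 \geq 6$. Let $g$ be a generator.
By (\ref{eq:grouplaw}), $K_p$ defines a function $\nu$ on the
complement of $-I=g^h$, and $\nu$ is multiplicative wherever this makes
sense. Hence $\nu(g^j)=\nu(g)^j$ for $|j|<h$. The relation
$g^{h-1}g^2=g^{1-h}$ then gives $\nu(g)^{2h}=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Positivity}
Put
$$
|n|_\tau^2 := \frac{|n_1\tau-n_2|^2}{\im\tau}, \qquad
G(n) := e^{-\pi|n|_\tau^2/(2N)}.
$$
For every $f \in H_N$ we have
\begin{equation}
\label{eq:husimi}
|\Theta_f(z)|^2 = \sum_{n\in\Z^2}\langle T(n)f,f\rangle\,
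G(n)\,e(\omega(n,z)).
\end{equation}
To see this, let $g(t)=(2\im\tau/N)^{1/4}e^{\pi i\tau t^2/N}$ and
integrate $|\Theta_f|^2e(n_2u-n_1v)$ over the torus. Integrating over
$v$, and then unfolding the integral over $u$, gives
$$
\langle T(n)f,f\rangle \int_\R g(t+n_1/2)\,\overline{g(t-n_1/2)}\,
e(-n_2t/N)\,dt,
$$
and this Gaussian integral equals $G(n)$.

Let $q$ be a divisor of $N$. For admissible $s$ divisible by $q$, put
$$
w(s) := \prod_{p \mid (s,N),\ p\,\nmid\, q\Delta}2,
$$
and put $w(s)=0$ for all other $s$. Then
$$
W := \sum_{s \bmod N} w(s) = \frac Nq
\prod_{p\mid N,\ p\,\nmid\, q\Delta}
\left(1-\leg{\Delta}{p}\frac1p\right) \gg \frac{N^{1-\epsilon}}{q}.
$$
In place of the projection onto a Hecke eigenspace we use the operator
$$
\PP := \frac1W\sum_{s}w(s)\overline{K(s)}R(s),
$$
and we write $a(n) := \tr(T(n)\PP)$. Note that
\begin{equation}
\label{eq:trace}
\tr(T(n)R(s)) = \frac1{2N}\sum_{m\bmod 2N}\eta(m+n)\,
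e\left(\frac{sQ(m)}{N}+\frac{\omega(n,m)}{2N}\right).
\end{equation}
Let $d=(s,N)$. Translating $m$ by multiples of $2N/d$ shows that
(\ref{eq:trace}) vanishes unless $d\mid n$. In particular, $a(n)=0$
unless $q \mid n$.

\begin{lem}
\label{lem:positivity}
For every subgroup $L\subset\Z^2$ of finite index and every $z$,
$$
|\Theta_\phi(z)|^2 \leq [\Z^2:L]\sum_{k\in L}a(qk)\,G(qk)\,
e(\omega(qk,z)).
$$
\end{lem}

\begin{proof}
We first show that $\PP$ is positive semidefinite. The operator $W\PP$
is a product of commuting factors
$\sum_{s_p}w_p(s_p)V(B_{s_p})$, one for each $p\mid N$, where $w_p$ is
the local factor of $w$. If $p\mid q\Delta$, the $s_p$ that occur have
weight one and form a group under the law of Lemma~\ref{lem:R}. The
factor is then a positive multiple of an orthogonal projection. If
$p\nmid q\Delta$, let $\iota\in\torus_p$ be the element congruent to
$-I$ modulo the $p$-part of $N$. The factor is then
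$$
\sum_{B\in\torus_p}V(B)+(I-V(\iota))
\sum_{B\in\torus_p,\ B\equiv I \bmod p}V(B),
$$
which is also positive semidefinite.

Since $\PP\phi=\phi$, we can complete $\phi$ to an orthonormal basis
$f_i$ of eigenfunctions of $\PP$, with eigenvalues $\lambda_i\geq0$.
By (\ref{eq:husimi}),
$$
H(z):=\sum_{k\in\Z^2}a(qk)G(qk)e(\omega(qk,z))
=\sum_i\lambda_i|\Theta_{f_i}(z)|^2\geq|\Theta_\phi(z)|^2 \geq 0.
$$
The right hand side in the lemma is the sum of $H(z+\zeta/q)$ over all
$\zeta$ modulo $\Z^2$ such that $\omega(L,\zeta)\subset\Z$. It is
therefore at least $H(z)$.
\end{proof}

\subsection{Matrix elements and exponential sums}
Write $a=\sum_d a_d$, where $q\mid d\mid N$ and $a_d$ is the
contribution of those $s$ with $(s,N)=d$. Thus $a_d$ is supported on
$d\Z^2$.

Fix $d$, and put $M=N/d$ and $M'=2\Delta M$. As $\sigma$ runs over the
units modulo $M'$, the residue $s=d/\sigma$ (with $\sigma$ inverted
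modulo $M$) runs equally often over all $s$ with $(s,N)=d$. Let $n=dk$
and $m_0=-kY/\Delta$, so that
$$
Q(m)+\omega(k,m)/2=Q(m+m_0)+Q(k)/\Delta .
$$
Replacing $m$ by $\sigma m$ modulo $2M$ in (\ref{eq:trace}), we obtain
\begin{equation}
\label{eq:trace2}
\tr(T(dk)R(d/\sigma)) = d\,\gamma(\sigma)\,
e\left(\frac{\sigma Q(k)}{\Delta M}\right),
\end{equation}
where
$$
\gamma(\sigma):=\frac1{2M}\sum_{m\bmod 2M}\eta(m+dk)\,
e\left(\frac{\sigma Q(m+m_0)}{M}\right).
$$

\begin{prop}
\label{prop:matrix}
For all $k\in\Z^2$ we have
$$
a_d(dk)\ll N^\epsilon q\,M^{-1/2}(Q(k),M)^{1/2}.
$$
\end{prop}

\begin{proof}
On each class of $m$ modulo $2$, the sum defining $\gamma$ is a
quadratic Gauss sum modulo $M$ in two variables, whose Hessian is a
unit times a fixed nonsingular matrix. Hence $\gamma(\sigma)\ll1$.

If $r\equiv1\bmod 2\Delta$ is a unit modulo $M'$, the substitution
$m+m_0\mapsto r(m+m_0)$ preserves $m$ modulo $2$, so
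$\gamma(r^2\sigma)=\gamma(\sigma)$. These $r^2$ form a subgroup of
index $O(N^\epsilon)$ in the group of units. Thus $\gamma$ is a linear
combination, with bounded coefficients, of $O(N^\epsilon)$ Dirichlet
characters $\chi$ modulo $M'$. Their local components $\chi_p$ have
order at most two for $p\nmid\Delta$, and bounded conductor for
$p\mid\Delta$.

The weight $w$ is constant on the admissible $s$ with $(s,N)=d$, and
$wd/W\ll N^\epsilon q/M$. By the Chinese remainder theorem it now
suffices to show that, for $p^l\,\|\,M'$ and any integer $b$,
\begin{equation}
\label{eq:local}
\sum_{\sigma\bmod p^l}f(\sigma)\ll p^{l/2}(b,p^l)^{1/2},
\qquad
f(\sigma):=\overline{K_p(d/\sigma)}\chi_p(\sigma)\,e(b\sigma/p^l).
\end{equation}
Here the sum is over those $\sigma$ for which $\sigma$ and
$D:=\sigma^2-\Delta d^2$ are prime to $p$.

Let $c\geq1$ be the least integer such that $K_p(dt)=e(bt/p^l)=1$
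whenever $p^c\mid t$. Then $c \leq l$ and $b=p^{l-c}b_0$ for an integer
$b_0$. So it is enough to bound the sum by $O(p^{l-c/2})$. This is
trivial if $p^c$ is bounded. We may therefore assume that $c$ is large
if $p\mid\Delta$ or $p<7$. By (\ref{eq:grouplaw}), for $p\mid y$,
\begin{equation}
\label{eq:shift}
\overline{K_p}\left(\frac d{\sigma+y}\right)=
\overline{K_p}\left(\frac d\sigma\right)
K_p\left(\frac{dy}{D+\sigma y}\right).
\end{equation}
In particular $f$ has period $p^c$.

Suppose that $c=1$. If $p\mid b_0$ then (\ref{eq:local}) is trivial, so
let $p\nmid b_0$. If $p\mid d$, then $t\mapsto K_p(dt)$ is an additive
character modulo $p$, by (\ref{eq:grouplaw}). If $p\nmid d$, then
Lemma~\ref{lem:character} applies. In either case $f$ is the trace
function of a rank one sheaf of bounded conductor that is wildly
ramified at infinity. Weil's bound gives
$\sum_{\sigma \bmod p}f(\sigma)\ll\sqrt p$, as required.

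Suppose that $c\geq2$, and let $h=\lfloor c/2\rfloor$. Since
$3h\geq c$, (\ref{eq:grouplaw}) shows that $t\mapsto K_p(dt)$ is an
additive character on the multiples of $p^h$, say $e(\alpha t/p^c)$.
By the minimality of $c$, at least one of $\alpha$ and $b_0$ is prime
to $p$. For $p^h\mid y$, (\ref{eq:shift}) gives
\begin{equation}
\label{eq:stationary}
f(\sigma+y)=f(\sigma)\,
e\left(\frac{(\alpha/D+b_0)y-\alpha\sigma y^2/D^2}{p^c}\right).
\end{equation}
The sum over these $y$ modulo $p^c$ vanishes unless
$$
\alpha+b_0(\sigma^2-\Delta d^2)\equiv0\bmod p^h .
$$
This congruence forces both $\alpha$ and $b_0$ to be units, and it then
has at most four unit solutions $\sigma$ modulo $p^h$. For each of
them the sum over $y$ is $O(p^{c/2})$. This is clear if $c$ is even or
$p=2$. Otherwise the sum is $p^h$ times a nondegenerate quadratic Gauss
sum modulo $p$. This proves (\ref{eq:local}).
\end{proof}

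The proposition gives $a(0)\ll N^\epsilon q$. The factor $G(dk)$ is
negligible unless $|k|\leq N^{1/2+\epsilon}/d$. In that range $Q(k)$
takes each value $O(N^\epsilon)$ times. Since
$\sum_{0<t\leq X}(t,M)\ll N^\epsilon X$ for all $X>0$, we find that
\begin{equation}
\label{eq:sum-d}
\sum_{n\neq0}|a_d(n)|G(n)\ll N^\epsilon qM^{-1/2}\frac N{d^2}
=N^{1/2+\epsilon}q\,d^{-3/2}.
\end{equation}
Lemma~\ref{lem:positivity} with $L=\Z^2$ now shows that, for every
divisor $q$ of $N$,
\begin{equation}
\label{eq:divisor}
\tnorm{\phi}^2\ll N^\epsilon\left(q+(N/q)^{1/2}\right).
\end{equation}

\subsection{Sums of products}
\label{sec:products}
Suppose now that $N=qM$, where $M$ is prime to $q\Delta$ and is the
product of one or two primes, possibly equal, each at least $7$. Take
$d=q$ and $k=2jY$ in (\ref{eq:trace2}). Then $m_0=-2j$ and
$Q(k)=-4\Delta Q(j)$. Since $Q$ has discriminant $\Delta/4$,
$$
\gamma(\sigma)=\frac1M\sum_{m\bmod M}e(\sigma Q(m)/M)=\leg{\Delta}{M}.
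$$
Hence
\begin{equation}
\label{eq:aF}
a_q(2qjY)=c_0\,qM^{-1/2}F(Q(j)),
\end{equation}
where $c_0=\pm M/W$ is bounded and
$$
F(t):=M^{-1/2}\sum_{\sigma\in(\Z/M\Z)^\times}
\overline{K(q/\sigma)}\,e(-4\sigma t/M).
$$
The function $F$ is real valued. It is the product over $p^l\,\|\,M$ of
the functions
$$
F_p(t):=p^{-l/2}\sum_{\sigma\in(\Z/p^l\Z)^\times}
\overline{K_p(q/\sigma)}\,e(\lambda\sigma t/p^l),
$$
where $\lambda=\lambda_p$ is a unit. We call $K$ {\em primitive} if,
for each $p^l\,\|\,M$, there is an admissible $s$ with
$p^{l-1}\mid s$ and $K_p(s)\neq1$.

\begin{prop}
\label{prop:products}
Suppose that $K$ is primitive. Then $F\ll1$. Let $r\leq10$, and let
$b_1,\dots,b_r$ be integers prime to $M$ such that
$b_1\not\equiv\pm b_i\bmod p$ for all $i>1$ and all $p\mid M$. Then,
for every integer $h$,
$$
\sum_{t\bmod M}F(b_1t)\cdots F(b_rt)\,e(ht/M)\ll\sqrt M .
$$
If $M=p$ is prime, then moreover $F(0)\ll p^{-1/2}$, and
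$$
\sum_{x\bmod p}F(f(x))\,e(hx/p)\ll\sqrt p
$$
for every $f\in\fp[x]$ of degree one or two.
\end{prop}

\begin{proof}
By the Chinese remainder theorem we may treat each $F_p$ separately.

{\em The case $l=1$.} By Lemma~\ref{lem:character},
$K_p(q/\sigma)=\nu((\sigma+qY)/(\sigma-qY))$ with $\nu$ nontrivial. The
sum $F_p(0)$ runs over the whole group except $\pm I$, so
$|F_p(0)|\leq2p^{-1/2}$.

Let $\rho\in\overline{\mathbb F}_p$ satisfy $\rho^2=\Delta q^2$. Away
from $\sigma=0$, the function $\overline{K_p(q/\sigma)}$ is the trace
function of a rank one sheaf. Geometrically this is a Kummer sheaf
$\mathcal L_\chi((\sigma+\rho)/(\sigma-\rho))$ with $\chi\neq1$. It is
tamely ramified at $\pm\rho$, and unramified elsewhere, including at
infinity. Let $\FF$ be its normalized Fourier transform with respect to
$\psi(x)=e(\lambda x/p)$. Up to sign, the trace function of $\FF$ is
$F_p+O(p^{-1/2})$. The error contributes $O(\sqrt p)$ to our sums.

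The theory of the Fourier transform and Laumon's principle of
stationary phase \cite[\S\S7.3--7.5, 7.9]{katz} give the following. The
sheaf $\FF$ is geometrically irreducible, and it is lisse of rank two
and pure of weight zero on $t\neq0$. It is tame at $0$, where its
inertia invariants have dimension one. At infinity it is the sum of the
character $\mathcal L_\psi(\rho t)\otimes\mathcal L_\chi(t)$ and its
inverse. In particular $F_p\ll1$.

It follows that $\det\FF$ is tame at $0$ and unramified elsewhere, and
hence geometrically trivial. So inertia at $0$ acts by nontrivial
unipotent matrices. An irreducible algebraic subgroup of $SL_2$
containing such a matrix is all of $SL_2$. Thus $\FF$ has geometric
monodromy group $SL_2$. Since this group is connected, the same is true
of $f^*\FF$, and the last assertion of the proposition follows.

Let $\FF_b$ be the pullback of $\FF$ by $t\mapsto bt$. On wild inertia
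at infinity, the ratio of its two characters is
$\mathcal L_\psi(\pm2\rho bt)$. Hence $\FF_{b_1}$ is not geometrically
isomorphic to a rank one twist of $\FF_{b_i}$ for any $i>1$. The
Goursat--Kolchin--Ribet criterion \cite[Proposition~1.8.2]{katz} says
that a direct sum of sheaves with monodromy group $SL_2$, no two of
which are twists of each other, has the full product as its monodromy
group. Apply it to representatives of the twist classes of the
$\FF_{b_i}$. We find that the monodromy group of
$\mathcal L_\psi(ht/\lambda)\oplus\bigoplus_i\FF_{b_i}$ contains a copy
of $SL_2$ that acts in the standard way on $\FF_{b_1}$ and trivially on
the other summands. The tensor product of all the summands thus has no
invariants, and the bound follows.

{\em The case $l=2$.} Here $K_p(qy)=e(\alpha y/p^2)$ for $p\mid y$, and
$p\nmid\alpha$ by primitivity. As in (\ref{eq:stationary}),
$$
F_p(t)=\sum_\sigma\overline{K_p(q/\sigma)}\,e(\lambda\sigma t/p^2),
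$$
where the sum is over $0<\sigma<p$ such that
$\alpha+\lambda t(\sigma^2-\Delta q^2)\equiv0\bmod p$. So
$|F_p|\leq2$, and $F_p(t)=0$ if $p\mid t$.

Insert this formula and sum over $t$ in one nonzero class modulo $p$.
The result is $O(p)$. It vanishes unless there are $\sigma_i\in\fp$
with
$$
\sigma_i^2=\Delta q^2-\frac{\alpha}{\lambda b_it},\qquad
h+\lambda\sum_ib_i\sigma_i=0 .
$$
Regard the $\sigma_i$ as algebraic functions of $1/t$. The product of
$h+\lambda\sum_i\pm b_i\sigma_i$ over all choices of signs is a
polynomial in $1/t$ of bounded degree. None of its factors vanishes
identically, since $\sigma_1$ has a branch point that the other
$\sigma_i$ do not have. Hence only $O(1)$ classes contribute.
\end{proof}

To remove linear phases we use the following inequality. Let $\BB$ be
the set of integer points of an interval or a rectangle, and let $f$ be
a real function on $\BB$. Then
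\begin{equation}
\label{eq:phases}
\max_\xi\Big|\sum_{\beta\in\BB}f(\beta)e(\xi\cdot\beta)\Big|^{2r}
\leq r^2|\BB|\sum_{\beta_1+\dots+\beta_r=\beta_{r+1}+\dots+\beta_{2r}}
f(\beta_1)\cdots f(\beta_{2r}).
\end{equation}
This is the Cauchy--Schwarz inequality for the $r$-fold convolution of
$f$, which is supported on at most $r^2|\BB|$ points.

\subsection{Conclusion}
We must show that $|\Theta_\phi(z)|^2\ll N^{7/16+\epsilon}$, and we may
assume that $N$ is large. If $N$ has a divisor in $[N^{1/8},N^{7/16}]$,
the bound follows from (\ref{eq:divisor}). Assume that it has none.

Write $N=qM$, where $q$ is the part of $N$ composed of primes less than
$N^{1/8}$. Then $q<N^{1/8}$. Otherwise, multiplying the prime factors
of $q$ one at a time would produce a divisor in $[N^{1/8},N^{1/4}]$.
Every prime factor of $M$ exceeds $N^{7/16}$, so we are in the
situation of section~\ref{sec:products}. Moreover, every $d>q$ with
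$q\mid d\mid N$ satisfies $d>qN^{7/16}$. By (\ref{eq:sum-d}),
$$
|a(0)|+\sum_{d>q}\sum_{n\neq0}|a_d(n)|G(n)\ll N^\epsilon q .
$$

Let $\beta=xI+yY$ with $x,y\in\Z$ and $\det\beta>0$. The lattice
$L=2\Z^2\beta Y$ has index $4\Delta\det\beta$. By
Lemma~\ref{lem:positivity} and (\ref{eq:aF}),
\begin{multline}
\label{eq:beta}
\frac{|\Theta_\phi(z)|^2}{4\Delta\det\beta}\leq O(N^\epsilon q)\\
+\frac{c_0q}{\sqrt M}\sum_{j\neq0}F(Q(j)\det\beta)\,G(2qj\beta Y)\,
e(\omega(2qj\beta Y,z)).
\end{multline}

Suppose first that $K$ fails to be primitive at some $p^l\,\|\,M$. For
$p\nmid t$ we then have $F_p(t)\ll p^{-1/2}$ if $l=1$, and $F_p(t)=0$
if $l=2$. Together with (\ref{eq:local}) this gives
$F(t)\ll p^{-1/2}(t,M)$ for all $t$. Taking $\beta=I$ and estimating as
in (\ref{eq:sum-d}), we obtain
$$
|\Theta_\phi(z)|^2\ll N^\epsilon\left(q+(M/p)^{1/2}\right)
\ll N^{9/32+\epsilon},
$$
which is more than enough.

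Now suppose that $K$ is primitive. Let
$U=\lceil M^{1/8}q^{-1/4}\rceil$, and let $\BB$ be the set of
$\beta=xI+yY$ with
$$
2\Delta U<x\leq(2\Delta+1)U,\qquad 0<y\leq U .
$$
We identify $\BB$ with a square in $\Z^2$. It has
$$
C:=U^2\asymp M^{1/4}q^{-1/2}
$$
elements, and they satisfy $\det\beta\asymp C$ and $|j\beta|\asymp U|j|$.

Sum (\ref{eq:beta}) over $\beta\in\BB$. The left hand side becomes
$\asymp|\Theta_\phi(z)|^2$. On the right, the terms with
$|j|>N^{1/2+\epsilon}/(qU)$ are negligible. For the remaining $j$ we
have $|Q(j)|\leq X$, where
$$
X:=N^\epsilon M/(qC),
$$
and each value of $Q(j)$ occurs $O(N^\epsilon)$ times. For fixed $j$,
the phase in (\ref{eq:beta}) is linear in $(x,y)$. The factor
$G(2qj\beta Y)$ is a centered Gaussian in $(x,y)$, and so it is the
average of $e(\xi\cdot\beta)$ against a probability measure in $\xi$.
Therefore
\begin{equation}
\label{eq:reduced}
|\Theta_\phi(z)|^2\ll N^\epsilon
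\Big(qC+\frac q{\sqrt M}\sum_{|t|\leq X}S(t)\Big),
\end{equation}
where
$$
S(t):=\max_{\xi\in\R^2}
\Big|\sum_{\beta\in\BB}F(t\det\beta)\,e(\xi\cdot\beta)\Big| .
$$

By (\ref{eq:phases}) with $r=2$,
$$
\sum_{|t|\leq X}S(t)^4\leq4C\sum_{\beta_1+\beta_2=\beta_3+\beta_4}\
\sum_{|t|\leq X}\ \prod_{i=1}^4F(t\det\beta_i).
$$
The determinants are positive integers of size $O(N^{1/4})$, and thus
less than $p/2$ for each $p\mid M$. If one of them differs from the
other three, Proposition~\ref{prop:products} applies. Completing the
sum over $t$ then bounds it by $O(N^\epsilon\sqrt M)$. There are at
most $C^3$ such quadruples. In the remaining quadruples the
determinants are equal in pairs. There are $O(N^\epsilon C^2)$ of
these, and each contributes $O(X)$. Since
$X\asymp N^\epsilon C\sqrt M$, we get
$$
\sum_{|t|\leq X}S(t)^4\ll N^\epsilon\left(C^4\sqrt M+C^3X\right)
\ll N^\epsilon C^3X .
$$
By H\"older's inequality,
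$\sum_{|t|\leq X}S(t)\ll N^\epsilon XC^{3/4}$. Inserting this in
(\ref{eq:reduced}) gives
\begin{align*}
|\Theta_\phi(z)|^2&\ll N^\epsilon\left(qC+M^{1/2}C^{-1/4}\right)\\
&\ll N^\epsilon\left(M^{1/4}q^{1/2}+M^{7/16}q^{1/8}\right)
\ll N^{7/16+\epsilon}.
\end{align*}
This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:uniform}}
\label{sec:uniform}

We apply section~\ref{sec:products} with $q=1$ and $M=N=p$. The
quadratic form $|n|_\tau^2$ has determinant one. Its minimum on nonzero
integer vectors is $\mu:=1/\hgt(\tau)\geq1/p$. Choose a basis $e_1,e_2$
of $\Z^2$ with $|e_1|_\tau^2=\mu$. Then
\begin{equation}
\label{eq:reduction}
|xe_1+ye_2|_\tau^2=\mu(x-\theta y)^2+y^2/\mu
\end{equation}
for some real $\theta$. It follows that $\sum_nG(n)\ll p$ and
$\sum_nG(pn)\ll1$. By the first of these bounds and (\ref{eq:husimi}),
we may assume that $p$ is large.

We claim that $K$ is primitive. Let $\delta=\leg{\Delta}{p}$. The group
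$\torus$ has $p-\delta$ elements. We have $\tr V(-I)=\pm1$, and
$\tr R(s)=\delta$ for admissible $s\neq0$, by (\ref{eq:trace2}). If
$K(s)=1$ for all admissible $s$, the eigenspace containing $\phi$ would
have dimension
$$
\frac1{|\torus|}\sum_{B\in\torus}\tr V(B)
=\frac{p+\delta(p-\delta-2)\pm1}{p-\delta}\neq1,
$$
contrary to our hypothesis.

The operator $T(2j)$ depends only on $j$ modulo $p$, and $Y$ is
invertible modulo $p$. Put $F^*(t):=F(-t/\Delta)$. Then (\ref{eq:aF})
gives
\begin{equation}
\label{eq:aprime}
a(2j)=c_0\,p^{-1/2}F^*(Q(j))\qquad\text{for }j\not\equiv0\bmod p,
\end{equation}
while $a(2j)=\tr\PP\ll1$ for $j\equiv0\bmod p$.

\subsection{The first bound}
Lemma~\ref{lem:positivity} with $L=2\Z^2$ gives
$$
|\Theta_\phi(z)|^2\ll1+p^{-1/2}
\Big|\sum_{j\in\Z^2}F^*(Q(j))\,G(2j)\,e(\omega(2j,z))\Big|.
$$
Write $j=xe_1+ye_2$ and fix $y$. The form $Q$ is nondegenerate modulo
$p$, so $Q(j)$ is either a nonconstant polynomial in $x$ modulo $p$, or
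identically zero. In both cases Proposition~\ref{prop:products} gives
$$
\sum_{x\bmod p}F^*(Q(j))\,e(hx/p)\ll\sqrt p
$$
for all $h$. By (\ref{eq:reduction}), $G(2j)$ is $e^{-2\pi y^2/(p\mu)}$
times a Gaussian in $x$ of width $\sqrt{p/\mu}\leq p$. Poisson
summation therefore bounds the sum over $x$ by
$O(\sqrt p\,e^{-2\pi y^2/(p\mu)})$. Summing over $y$, we obtain
$$
|\Theta_\phi(z)|^2\ll(p\mu)^{1/2}=(p/\hgt(\tau))^{1/2}.
$$

\subsection{The second bound}
We must show that $|\Theta_\phi(z)|^2\ll p^{19/40+\epsilon}$. By the
first bound we may assume that $\mu>p^{-1/20}$. The values of $Q$ need
no longer be small, so we use only scalar multiples of $\Z^2$ as
lattices.

Let $J=\lceil p^{1/8}\rceil$ and $X=p^{3/4+\epsilon}$, with $\epsilon$
small. Let $E$ be the set of $j\in\Z^2$ with $|j|_\tau^2\leq X$. By
(\ref{eq:reduction}), $|E|\ll X$. Apply Lemma~\ref{lem:positivity} with
$L=2b\Z^2$, divide by $b^2$, and sum over $J<b\leq2J$. The terms with
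$j\notin E$ are negligible. Using (\ref{eq:aprime}) and arguing as for
(\ref{eq:reduced}), we get
\begin{equation}
\label{eq:reduced2}
|\Theta_\phi(z)|^2\ll J^2+\frac J{\sqrt p}\sum_{j\in E}S^*(Q(j)),
\end{equation}
where
$$
S^*(t):=\max_{\xi\in\R}\Big|\sum_{J<b\leq2J}F^*(b^2t)\,e(\xi b)\Big|.
$$
Since $S^*(0)\ll Jp^{-1/2}$, the $j$ with $p\mid Q(j)$ contribute
$O(p^\epsilon)$ to (\ref{eq:reduced2}).

We apply (\ref{eq:phases}) with $r=5$. There are $O(J^5)$ tuples
$(b_1,\dots,b_{10})$ in which every entry is repeated.
Proposition~\ref{prop:products} applies to the $O(J^9)$ others. Hence
\begin{equation}
\label{eq:tenth}
\sum_{t\bmod p}S^*(t)^{10}\ll J\left(J^5p+J^9\sqrt p\right)
\ll J^{10}\sqrt p .
\end{equation}

For $t\in\fp^\times$, let $m(t)$ be the number of $j\in E$ with
$Q(j)\equiv t\bmod p$. We claim that
\begin{equation}
\label{eq:energy}
\sum_{t\neq0}m(t)^2\ll X\log p .
\end{equation}
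The left hand side counts pairs $j,j'\in E$ with
$Q(j)\equiv Q(j')\not\equiv0$. There are $O(X)$ pairs with $j'=\pm j$.
For the others, write $j-j'=xk$ and $j+j'=x'k'$, with $k,k'$ primitive
vectors. Then $0<|x|\leq2\sqrt X/|k|_\tau<p$, and similarly for $x'$.
Thus $k$ and $k'$ are orthogonal modulo $p$ with respect to $Q$. Also
$k'\neq\pm k$, since otherwise $Q(j)\equiv0$.

Two vectors with $|\cdot|_\tau^2\leq4X$ have determinant at most
$4X<p$ in absolute value. If they are proportional modulo $p$, they are
therefore proportional. So $k$ and $k'$ determine each other up to
sign, and the number of pairs is
$$
\ll\sum_k\frac X{|k|_\tau|k'|_\tau}.
$$
Independent integer vectors satisfy $|k|_\tau|k'|_\tau\geq1$. Hence the
terms in which $k$ or $k'$ is $\pm e_1$ contribute $O(X)$, and
$|k|_\tau\geq1$ for all primitive $k\neq\pm e_1$. An ellipse of area
$\pi y$ centered at the origin contains $O(1+y)$ primitive vectors. The
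remaining terms thus contribute
$\ll X\sum_{k\neq\pm e_1}|k|_\tau^{-2}\ll X\log p$. This proves
(\ref{eq:energy}).

By H\"older's inequality, (\ref{eq:tenth}) and (\ref{eq:energy}),
\begin{align*}
\sum_{t\neq0}m(t)S^*(t)&\leq\Big(\sum_{t \neq 0} m(t)\Big)^{4/5}
\Big(\sum_{t \neq 0} m(t)^2\Big)^{1/10}
\Big(\sum_t S^*(t)^{10}\Big)^{1/10}\\
&\ll X^{9/10}Jp^{1/20+\epsilon}.
\end{align*}
Now (\ref{eq:reduced2}) gives
$$
|\Theta_\phi(z)|^2\ll p^{1/4}+p^{-1/2+1/4+27/40+1/20+\epsilon}
\ll p^{19/40+\epsilon},
$$
which proves Theorem~\ref{thm:uniform}.

\section{Proof of Theorem~\ref{thm:smooth}}
Let $q$ be the largest divisor of $N$ with $q\leq(PN)^{1/3}$. Then
$q<N$, so $qp\mid N$ for some prime $p\leq P$. By maximality,
$qP>(PN)^{1/3}$. Hence $(N/q)^{1/2}<(PN)^{1/3}$, and
(\ref{eq:divisor}) gives $\tnorm{\phi}^2\ll(PN)^{1/3+\epsilon}$.

\end{document}
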